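\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{Coloring and Clique Approximation in the\\ Deterministic Streaming Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the memory that a deterministic algorithm needs in order to color a graph, or to approximate its largest clique, when the edges are presented as a stream. For both tasks, randomized algorithms are known that use far less memory than it takes to store the graph.

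\begin{itemize}
\item Let $S(n,\Delta,C)$ be the least number of bits with which a deterministic one-pass algorithm can properly color every $n$-vertex graph of maximum degree $\Delta$ using $C$ colors. We show that $S(n,\Delta,C) > \frac{n\Delta}{12\log (2C)}-n$ for all $C<n/64$, and that $S(n,\Delta,C)=O\big(\frac{n\Delta\log n}{\log^2 C}+n\log C\big)$ for $(\Delta\log n)^{2+\epsilon}\le C\le n$. For palettes of polynomial size the two bounds meet:
\[
S(n,\Delta,C)=\Theta(n\Delta/\log n)\quad\text{if }\ \Delta\ge\log^2 n\ \text{ and }\ \max\{n^\epsilon,\Delta^{2+\epsilon}\}\le C<n/64 .
\]

\item Let $T(n,\beta,p)$ be the least number of bits with which a deterministic $p$-pass algorithm can approximate the clique number within a factor $\beta$. We show that $T(n,\beta,p)$ is $n^2/(p\beta)$, up to polylogarithmic factors, for all $1\le p\le\beta\le cn/\log^2 n$, where $c>0$ is a constant. The same holds for the independence number.
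\end{itemize}

Assadi, Chen and Sun~\cite{ACS22} showed that deterministic semi-streaming algorithms may need $\exp(\Delta^{\Omega(1)})$ colors. Our first result determines, up to a constant factor, the degree at which such algorithms break down. With $\Theta(n\log^a n)$ bits, $a\ge1$, a coloring with $n^\epsilon$ colors can be found if $\Delta=O(\log^{a+1}n)$, and beyond this order $\Omega(n)$ colors are needed. For the second problem, the best lower bound known for two or more passes was smaller by a factor of about $\beta$.
\end{abstract}

\section{Introduction}

A \emph{proper coloring} of a graph $G=(V,E)$ assigns a color to each vertex so that the endpoints of every edge receive different colors. If $G$ has maximum degree $\Delta$, then $\Delta+1$ colors suffice, and with random access to $G$ such a coloring can be found greedily. A \emph{clique} is a set of pairwise adjacent vertices, and an \emph{independent set} is a set of pairwise non-adjacent vertices. Their largest sizes are denoted by $\omega(G)$ and $\alpha(G)$.

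\medskip
In the \emph{streaming model}~\cite{AMS99,FKMSZ05} there is no random access. The vertex set $[n]$ is known in advance, and the edges arrive once each, in an order chosen by an adversary. The algorithm makes one or more passes over this sequence and then produces its answer. The resource of interest is the number of bits it remembers. An algorithm that uses $n\cdot\mathrm{polylog}(n)$ bits is called a \emph{semi-streaming} algorithm.

\medskip
With randomness, both problems are well understood. Assadi, Chen and Khanna~\cite{ACK19} gave a one-pass semi-streaming algorithm for $(\Delta+1)$-coloring. Halld\'orsson, Sun, Szegedy and Wang~\cite{HSSW12} showed that approximating $\omega(G)$ or $\alpha(G)$ within a factor $\beta\le n^{1-\epsilon}$ takes $n^2/\beta^2$ bits, up to polylogarithmic factors. Both algorithms choose at random a small set of vertex pairs to watch, and they fail if the adversary knows this set. In this paper we ask how much memory is needed without randomness.

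\subsection{Prior work on deterministic algorithms}

Chakrabarti, Ghosh and Stoeckl~\cite{CGS22} showed that a one-pass algorithm using $C$ colors needs $\Omega(n\Delta^2/C)$ bits, even if it is only required to be adversarially robust. Assadi, Chen and Sun~\cite{ACS22} proved that a deterministic one-pass semi-streaming algorithm may need $\exp(\Delta^{\Omega(1)})$ colors. They divide the stream among $k$ players, and draw each player's edges at random from the pairs that are still known to be non-edges. An adversary of this kind was used earlier by Radhakrishnan, Shannigrahi and Venkat~\cite{RSV15} for two-coloring hypergraphs.

Against $s$ bits of memory, each player in~\cite{ACS22} thins out the known non-edges by a factor of about $n\Delta/(k^2s)$. One factor of $k$ arises because the players share the degree bound. The other is the price of discarding vertices that have too many known non-edges. The method can therefore force at most $\exp(O(\sqrt{n\Delta/s}))$ colors; in terms of space, it gives at best $\Omega(n\Delta/\log^2C)$. Czumaj, Peng, Shi and Sohler~\cite{CPSS26} recently extended it to uniform hypergraphs. For $O(n\log^a n)$ bits, their theorem applies at degree $\Theta(\log^{a+2}n)$.

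In the other direction, one can cut the stream into $k$ pieces, color each with $\Delta+1$ colors, and output the product coloring (see~\cite{ACS22}). For $C=n^\epsilon$ this takes $O(n\Delta\log\Delta+n\log n)$ bits. A second pass changes the problem completely: $O(\Delta^2)$ colors can then be obtained in $O(n\log n)$ bits~\cite{ACS22}. With more passes, a semi-streaming algorithm can even reach $\Delta+1$ colors~\cite{ACGS23}.

For cliques and independent sets, a folklore deterministic algorithm uses $O(n^2/\beta)$ bits. Diddapur~\cite{Did26} showed that one pass requires $\Omega(n^2/(\beta\log n))$ bits when $\beta\le\sqrt n/(36\log n)$. His adversary also chooses edges after seeing the memory of the algorithm, and the argument covers only one pass. For $p\ge2$ passes, the best lower bound we know of is the randomized one from~\cite{HSSW12}, of order $n^2/(p\beta^2)$ up to polylogarithmic factors. This left open whether a few extra passes can replace randomness, as they do for coloring.

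\section{Our results}

\subsection{Coloring in one pass}

Let $S(n,\Delta,C)$ be the minimum space of a deterministic one-pass algorithm that outputs a proper coloring with at most $C$ colors for every graph on $[n]$ of maximum degree at most $\Delta$.

\begin{theorem}\label{thm:lower}
A deterministic one-pass algorithm that uses $s$ bits and properly colors all graphs on $[n]$ of maximum degree at most $\Delta$ needs at least
\[
\min\left\{\frac n{64},\ 2^{\lfloor n\Delta/(12(n+s))\rfloor}\right\}
\]
colors. Consequently, $S(n,\Delta,C)>\dfrac{n\Delta}{12\log(2C)}-n$ for every $C<n/64$.
\end{theorem}

The exponent is thus linear in $n\Delta/s$, where the earlier method gave its square root. Our adversary never discards a vertex. It samples edges according to the doubly stochastic matrix of largest entropy that is supported on the known non-edges and the diagonal. The row sums of this matrix keep all degrees small, and its entropy measures the adversary's progress.

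One might expect that every algorithm with a nontrivial palette must spend at least a bit per edge. The next theorem shows that this is false.

\begin{theorem}\label{thm:upper}
Fix $\epsilon>0$. If $(\Delta\log n)^{2+\epsilon}\le C\le n$, then
\[
S(n,\Delta,C)=O\left(\frac{n\Delta\log n}{\log^2C}+n\log C\right).
\]
The corresponding algorithm runs in polynomial time.
\end{theorem}

\begin{cor}\label{cor:tight}
Fix $\epsilon>0$. If $\Delta\ge\log^2n$ and $\max\{n^\epsilon,\Delta^{2+\epsilon}\}\le C<n/64$, then
\[
S(n,\Delta,C)=\Theta\left(\frac{n\Delta}{\log n}\right).
\]
\end{cor}

For example, when $\Delta=n^{0.1}$, coloring with $\Delta^3$ colors and coloring with $n/100$ colors require the same space up to a constant factor. For semi-streaming algorithms, fix $a\ge1$. If $\Delta=O(\log^{a+1}n)$, then $O(n\log^an)$ bits suffice for $n^\epsilon$ colors. If $\Delta\ge24\log^{a+1}n$, then an algorithm with $n\log^an$ bits needs $n/64$ colors.

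\subsection{Cliques and independent sets in many passes}

An algorithm \emph{$\beta$-approximates} $\omega$ if it outputs a number $z$ with $\omega(G)/\beta\le z\le\omega(G)$; the definition for $\alpha$ is the same. A lower bound for this task also applies to algorithms that must output the set itself.

\begin{theorem}\label{thm:clique}
There is a constant $c>0$ such that the following holds for $1\le\beta\le cn/\log^2n$ and $p\ge1$. Every deterministic $p$-pass algorithm that $\beta$-approximates $\omega$, or $\alpha$, uses
\[
\Omega\left(\frac{n^2}{p\,\beta\log^4n}\right)
\]
bits. If $p\le\beta$, then $O(n^2/(p\beta))$ bits suffice.
\end{theorem}

So a deterministic algorithm needs nearly $\beta$ passes to reach the space that a randomized algorithm attains in one. The proof uses a fixed product distribution on the inputs of $O(\log n)$ players, which is why it applies to any number of passes. (For a single pass and $\beta\le\sqrt n/(36\log n)$, the bound of~\cite{Did26} has fewer logarithmic factors.)

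\paragraph{Organisation of the paper:}
Section~\ref{sec:notation} fixes notation. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower} and the lower bound in Theorem~\ref{thm:clique}. Section~\ref{sec:algorithms} gives the algorithms and derives Corollary~\ref{cor:tight}. The last section lists the gaps that remain.

\section{Notation}\label{sec:notation}

We write $[k]=\{1,\ldots,k\}$, and $\log$ denotes the logarithm to base $2$. Asymptotic statements refer to $n\to\infty$, and their constants may depend on $\epsilon$. A graph on $[n]$ is identified with its set of edges, and $uv$ denotes the pair $\{u,v\}$.

An algorithm \emph{uses $s$ bits} if it has at most $2^s$ memory states. Its next state is a function of its current state and the next edge (or the signal that a pass has ended), and its output is a function of its final state. In the lower bounds these functions are arbitrary. No edge is repeated within a pass. When we feed a set of edges to an algorithm, we do so in lexicographic order.

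We use two standard inequalities for product distributions.
\begin{itemize}
\item \emph{Harris's inequality}~\cite{Har60}. Suppose a random set contains each element of a finite ground set independently, and $\mathcal E_1,\ldots,\mathcal E_n$ are events closed under taking subsets. Then $\Pr[\bigcap_i\mathcal E_i]\ge\prod_i\Pr[\mathcal E_i]$.
\item \emph{McDiarmid's inequality}~\cite{McD89}. Suppose $f$ is a function of $w$ independent variables, and changing one variable changes $f$ by at most $1$. Then $\Pr[f\le\E f-\lambda]\le\exp(-2\lambda^2/w)$ for all $\lambda\ge0$.
\end{itemize}

\section{Lower bounds for deterministic algorithms}\label{sec:lower}

As usual~\cite{AMS99}, we think of the stream as being held by several players, each of whom owns one consecutive segment. A player runs the algorithm on its segment and hands the memory state to the next player. The \emph{transcript} is the list of the states at the end of every segment, in every pass.

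\begin{proposition}\label{prop:rectangle}
Suppose $D$ players choose their segments separately, and every combination of choices forms a legal stream. A deterministic $p$-pass algorithm that uses $s$ bits has at most $2^{pDs}$ transcripts. The transcript determines the output, and the choices that lead to a given transcript form a product set $\mathcal A_1\times\cdots\times\mathcal A_D$.
\end{proposition}

\begin{proof}
A transcript consists of $pDs$ bits and ends with the final state. It arises if and only if, for each player and each pass, that player's segment takes the recorded incoming state to the recorded outgoing state. Each of these conditions involves only one player.
\end{proof}

Both proofs look at everything that occurs in some input consistent with the transcript. We borrow the following term from~\cite{RSV15}, where it is applied to lists of colorings.

\begin{definition}[Shadow]
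If $\mathcal A$ is a family of sets, or of tuples, its \emph{shadow} $\Sh(\mathcal A)$ is the set of all elements that occur in at least one member of $\mathcal A$.
\end{definition}

\subsection{Coloring in one pass}

Call a pair of vertices \emph{safe} if it is an edge in none of the streams that the adversary still considers possible. The algorithm may give two vertices the same color only if their pair is safe. So the color classes are cliques in the graph of safe pairs. We measure this graph as follows.

\begin{definition}\label{def:entropy}
For a graph $M$ on $[n]$, call a position $(u,v)$ \emph{allowed in $M$} if $u=v$ or $uv\in M$. Let $\mathcal D(M)$ be the set of symmetric nonnegative $n\times n$ matrices that vanish outside the allowed positions and whose rows all sum to $1$. Put
\[
H(P)=\frac1n\sum_{u,v}P_{uv}\log\frac1{P_{uv}},\qquad \Phi(M)=\max_{P\in\mathcal D(M)}H(P),
\]
where $0\log(1/0)=0$.
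\end{definition}

The set $\mathcal D(M)$ is compact and convex, and it contains the identity, so the maximum exists. Since $H(P)$ is the average entropy of a row, $\Phi(M)\le\log n$. The maximizer is the matrix scaling of Sinkhorn~\cite{Sin64}, and Cuckler and Kahn~\cite{CK09} used a closely related entropy to count perfect matchings. We prove the properties that we need.

\begin{lemma}\label{lem:entropy}
Let $P\in\mathcal D(M)$ satisfy $H(P)=\Phi(M)$.
\begin{enumerate}
\item[(a)] If $[n]$ can be partitioned into at most $C$ cliques of $M$, then $\Phi(M)\ge\log(n/C)$.
\item[(b)] If $[n]$ can be partitioned into fewer than $n/64$ cliques of $M$, then $\tr P<n/4$.
\item[(c)] For every $M'\subseteq M$,
\[
\Phi(M')\le\Phi(M)+\log\bigg(\frac{\tr P}{n}+\frac2n\sum_{uv\in M'}P_{uv}\bigg).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let the cliques have sizes $n_1,n_2,\ldots$. Consider the matrix whose $(u,v)$ entry is $1/n_j$ if $u$ and $v$ both lie in the $j$-th clique, and $0$ if they lie in different cliques. It belongs to $\mathcal D(M)$, and its entropy is
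\[
\sum_j\frac{n_j}n\log n_j=\log n-\sum_j\frac{n_j}n\log\frac n{n_j}\ge\log n-\log C .
\]

For the other two parts, we first observe that $P$ is positive at every allowed position. Indeed, $\mathcal D(M)$ contains a matrix $P^0$ with this property: put $1/n$ on the edges of $M$, and the rest of each row on the diagonal. The function $x\log(1/x)$ has infinite slope at $0$ and finite slope elsewhere. So if $P$ vanished at an allowed position, a small step towards $P^0$ would increase $H$.

\smallskip
(b) Let $uv\in M$. Adding $\tau$ to $P_{uv}$ and $P_{vu}$, and subtracting it from $P_{uu}$ and $P_{vv}$, keeps the matrix in $\mathcal D(M)$ for all small $\tau$ of either sign. The derivative of $H$ at $\tau=0$ must vanish, which gives
\begin{equation}\label{eq:product}
P_{uv}^2=P_{uu}P_{vv}.
\end{equation}
Suppose $\tr P\ge n/4$, and let $U=\{u:P_{uu}\ge1/8\}$. Since $\tr P\le|U|+n/8$, we have $|U|\ge n/8$. By \eqref{eq:product}, all entries of $P$ within a clique contained in $U$ are at least $1/8$. The rows sum to $1$, so such a clique has at most $8$ vertices. Hence at least $n/64$ cliques are needed to cover $U$.

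\smallskip
(c) Let $P'\in\mathcal D(M')\subseteq\mathcal D(M)$. The derivative of $H$ at $P$ in the direction $P'-P$ is at most $0$. The two matrices have the same total sum, so this says that
\[
\frac1n\sum_{u,v}P'_{uv}\log\frac1{P_{uv}}\le H(P).
\]
Summing over the positions where $P'_{uv}>0$, we get
\[
H(P')=\frac1n\sum P'_{uv}\log\frac1{P_{uv}}+\frac1n\sum P'_{uv}\log\frac{P_{uv}}{P'_{uv}}
\le H(P)+\log\Big(\frac1n\sum P_{uv}\Big).
\]
The last step uses Jensen's inequality with the weights $P'_{uv}/n$, which add up to $1$. Every position in the last sum is allowed in $M'$, and (c) follows.
\end{proof}

\subsubsection*{Proof of Theorem~\ref{thm:lower}}

Suppose the algorithm uses $s$ bits and at most $C<n/64$ colors. Let
\[
d=\frac{6(n+s)}n,\qquad k=\left\lfloor\frac\Delta{2d}\right\rfloor=\left\lfloor\frac{n\Delta}{12(n+s)}\right\rfloor .
\]
We must show that $C\ge2^k$. Call a graph \emph{light} if its maximum degree is at most $2d$.

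There are $k$ players. Let $m_0$ be the initial state and $M_0$ the complete graph on $[n]$. For $i=1,\ldots,k$ we will choose a state $m_i$ and a nonempty family $\mathcal B_i$ of light subgraphs of $M_{i-1}$, each of which takes the algorithm from $m_{i-1}$ to $m_i$. We then set
\[
M_i=M_{i-1}\setminus\Sh(\mathcal B_i).
\]

\begin{claim}\label{cl:safe}
Once the first $i\le k$ choices have been made, $[n]$ can be partitioned into at most $C$ cliques of $M_i$.
\end{claim}

\begin{proof}
Take any $B_1\in\mathcal B_1,\ldots,B_i\in\mathcal B_i$. These graphs are edge-disjoint, because $B_j\subseteq M_{j-1}\setminus M_j$. Their union has maximum degree at most $2dk\le\Delta$. So $B_1,\ldots,B_i$ is a legal stream, and it ends in the state $m_i$. The coloring output in this state must be proper for all such streams. Every pair outside $M_i$ is an edge in one of them. Hence every color class is a clique of $M_i$.
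\end{proof}

The next claim is a weighted form of the compression lemma of~\cite{ACS22}.

\begin{claim}\label{cl:step}
For each $i\in[k]$, we can choose $m_i$ and $\mathcal B_i$ so that $\Phi(M_i)\le\Phi(M_{i-1})-1$.
\end{claim}

\begin{proof}
Let $P$ attain $\Phi(M_{i-1})$. By Claim~\ref{cl:safe} and Lemma~\ref{lem:entropy}(b), $\tr P<n/4$. Form a random graph $B$ by including each $uv\in M_{i-1}$ independently with probability $1-\exp(-dP_{uv})$.

The expected degree of a vertex $u$ is at most $d\sum_vP_{uv}=d$. By Markov's inequality, its degree is at most $2d$ with probability at least $1/2$. By Harris's inequality, $B$ is light with probability at least $2^{-n}$.

Group the light subgraphs of $M_{i-1}$ according to the state to which they take the algorithm from $m_{i-1}$. There are at most $2^s$ groups. Let $\mathcal B_i$ be the most probable group, and let $m_i$ be its state. No member of $\mathcal B_i$ has an edge in $M_i$, so
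\[
2^{-n-s}\le\Pr[B\in\mathcal B_i]\le\Pr[B\cap M_i=\emptyset]=\exp\bigg(-d\sum_{uv\in M_i}P_{uv}\bigg).
\]
Taking logarithms,
\[
\frac2n\sum_{uv\in M_i}P_{uv}\le\frac{2(n+s)\ln2}{nd}=\frac{\ln2}3<\frac14 .
\]
Lemma~\ref{lem:entropy}(c) now gives $\Phi(M_i)\le\Phi(M_{i-1})+\log(1/4+1/4)$.
\end{proof}

By the two claims and Lemma~\ref{lem:entropy}(a),
\[
\log(n/C)\le\Phi(M_k)\le\Phi(M_0)-k\le\log n-k .
\]
Thus $C\ge2^k$. It follows that $n\Delta/(12(n+s))<k+1\le\log(2C)$, which rearranges to the stated bound on $S(n,\Delta,C)$. \qed

\subsection{Cliques and independent sets in many passes}

We now prove the lower bound in Theorem~\ref{thm:clique}. Each player will hold many random sets of vertices, and a large clique appears if all players hold nearly the same set. Random inputs have no large clique, but we show that every large product set of inputs contains an input that has one. Packing many potential cliques into a graph is an idea from~\cite{HSSW12}. Chakrabarti and Kale~\cite{CK16} used the product structure of multi-player protocols to prove deterministic lower bounds for other gap problems.

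We first share out the vertex pairs, so that no edge can be repeated. Let
\[
D=\lceil8\log n\rceil,\qquad h=\lceil4D\ln n\rceil+1,\qquad k=2h=O(\log^2n).
\]

\begin{lemma}\label{lem:owners}
Each pair of vertices in $[n]$ can be given an \emph{owner} in $[D]$ so that the following holds. For every set $K$ of $k$ vertices and every $a\in[D]$, the set $K$ contains at least $k/4$ disjoint pairs owned by $a$.
\end{lemma}

\begin{proof}
Choose the owners independently and uniformly. The probability that some set of $h$ vertices contains no pair of some owner is at most
\[
Dn^h\exp\left(-\frac{h(h-1)}{2D}\right)\le Dn^{-h}<1 .
\]
Fix an assignment for which this does not happen. A maximal collection of disjoint pairs in $K$ owned by $a$ leaves fewer than $h$ vertices uncovered. So it has more than $h/2=k/4$ pairs.
\end{proof}

\subsubsection*{Proof of the lower bound in Theorem~\ref{thm:clique}}

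Consider first the clique number. Let
\[
w=2\lceil\beta k\rceil,\qquad b=\lfloor n/w\rfloor,\qquad t=\lfloor b^2/2\rfloor .
\]
If the constant $c$ is small enough, then $w\le n/2$. Hence $b\ge2$, $b\ge n/(2w)$ and $t\ge b^2/3$, so that
\begin{equation}\label{eq:tw}
tw\ge\frac{n^2}{12w}.
\end{equation}
Fix $w$ disjoint \emph{blocks} of $b$ vertices each. A \emph{transversal} consists of one vertex from each block. We identify the transversals with $[b]^w$, and write $\mu$ for the uniform distribution on them.

There are $D$ players, and the input of each is a $t$-tuple of transversals. The segment of player $a$ consists of the pairs that are owned by $a$ and lie inside at least one of its transversals. The segments are disjoint, so every combination of inputs gives a legal stream. Let $G$ be the resulting graph. In a \emph{random input}, all $Dt$ transversals are drawn independently from $\mu$.

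\begin{claim}\label{cl:no}
For a random input, $\Pr[\omega(G)<k]\ge1/2$.
\end{claim}

\begin{proof}
Fix a set $K$ of $k$ vertices. It can be a clique only if its vertices lie in $k$ different blocks, so assume that they do. A pair in $K$ is an edge with probability at most $t/b^2\le1/2$. For each player, take the disjoint pairs given by Lemma~\ref{lem:owners}. The events that these pairs are edges are mutually independent: pairs with different owners depend on different transversals, and pairs with the same owner depend on different coordinates. So $K$ is a clique with probability at most $2^{-Dk/4}\le n^{-2k}$. A union bound over the at most $n^k$ sets $K$ completes the proof.
\end{proof}

Suppose a $p$-pass algorithm $\beta$-approximates $\omega$ using $s$ bits, and put $L=pDs+1$. The algorithm outputs a number below $k$ whenever $\omega(G)<k$. By Claim~\ref{cl:no} and Proposition~\ref{prop:rectangle}, there is a product set $\mathcal A_1\times\cdots\times\mathcal A_D$ of probability at least $2^{-L}$ on which the output is below $k$. Every input in this set has $\omega(G)<\beta k\le w/2$.

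\begin{claim}\label{cl:yes}
If $L\le tw/(2D)$, then some input in $\mathcal A_1\times\cdots\times\mathcal A_D$ has $\omega(G)\ge w/2$.
\end{claim}

\begin{proof}
Let $F_a=\Sh(\mathcal A_a)\subseteq[b]^w$. Since $\mathcal A_a\subseteq F_a^{\,t}$, we have $\prod_a\mu(F_a)^t\ge2^{-L}$, and therefore
\[
\sum_{a=1}^D\ln\frac1{\mu(F_a)}\le\frac Lt .
\]
Draw $x$ from $\mu$, and let $\rho_a=\E\,\dist(x,F_a)$, where $\dist$ is Hamming distance. McDiarmid's inequality with $\lambda=\rho_a$ gives $\mu(F_a)\le\exp(-2\rho_a^2/w)$. By the Cauchy--Schwarz inequality,
\[
\Big(\sum_a\rho_a\Big)^2\le D\sum_a\rho_a^2\le\frac{DwL}{2t}\le\frac{w^2}4 .
\]
So there are a transversal $x$ and transversals $y_a\in F_a$ with $\sum_a\dist(x,y_a)\le w/2$. In particular, $y_1,\ldots,y_D$ have at least $w/2$ vertices in common.

Give each player $a$ a member of $\mathcal A_a$ in which $y_a$ occurs. A pair of common vertices with owner $a$ lies inside $y_a$, so it is an edge. Thus the common vertices form a clique.
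\end{proof}

We conclude that $pDs+1>tw/(2D)$. By \eqref{eq:tw}, the right side is at least $n^2/(24wD)$, which exceeds $2$ for large $n$. Hence
\[
s\ge\frac{n^2}{48\,p\,wD^2}=\Omega\left(\frac{n^2}{p\,\beta\log^4n}\right).
\]

For the independence number, let each player present instead those of its own pairs that are \emph{not} edges of $G$. Every pair has exactly one owner, so the stream now describes the complement of $G$, whose independence number is $\omega(G)$. The rest of the proof is unchanged. \qed

\begin{remark}
The same bound holds for a randomized algorithm that always outputs $z\ge\omega(G)/\beta$, and outputs $z\le\omega(G)$ with probability at least $1/2$. Fix its coins so that the output is below $k$ on at least a quarter of the inputs, and take $L=pDs+2$. Thus the space bound of~\cite{HSSW12} can be attained only by an algorithm that sometimes overlooks a large clique.
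\end{remark}

\section{Streaming algorithms}\label{sec:algorithms}

Our coloring algorithm gives each vertex a long list of colors, in such a way that any two lists have few colors in common. An edge rules out the colors that its endpoints share. Each vertex must then name a color of its list that was never ruled out, while remembering much less than one bit for each color that was. We solve this last problem first.

\subsection{Finding a missing item}

In the \emph{missing item} problem, the input is a stream of at most $r$ numbers from $\{0,\ldots,q-1\}$, possibly with repetitions, and the output must be a number in this range that did not appear. Stoeckl~\cite{Sto23} showed that a deterministic algorithm needs $\Omega(r/(1+\log(q/r)))$ bits. The algorithm given there is off from this bound by a logarithmic factor in our range, so we give another.

\begin{lemma}\label{lem:missing}
For $r\ge1$ and $q\ge2r$, the missing item problem can be solved deterministically in one pass with $O\big(r/\log(q/r)+\log q\big)$ bits.
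\end{lemma}

Let $k=\lfloor\log_4(q/2r)\rfloor$, $m=\lceil r/(k+1)\rceil$ and $N=2m\cdot4^k$. Since $m\le r$, we have $N\le q$. For $0\le i\le k$, cut $\{0,\ldots,N-1\}$ into intervals of length $4^{k-i}$. Call these the \emph{cells of level $i$}, and number them $0,1,2,\ldots$ from the left. Cell $a$ of level $i$ is the union of cells $4a,\ldots,4a+3$ of level $i+1$. The \emph{cost} of an increasing list $a_1<\cdots<a_j$ of cells of one level is
\[
\sum_{l=1}^{j-1}\log(a_{l+1}-a_l).
\]

\begin{algorithm}
\caption{Finding a missing item}\label{alg:missing}
\begin{algorithmic}[1]
\STATE Set $i=0$, and let $A$ be the list of all $2m$ cells of level $0$.
\FOR{each item $x$ of the stream}
\STATE If $x$ lies in a cell of $A$, delete that cell from $A$.
\IF{$|A|=m$ and $i<k$}
\STATE Replace each cell of $A$ by its four cells of level $i+1$, and increase $i$ by $1$.
\STATE Keep either the first $2m$ or the last $2m$ cells of $A$, whichever list costs less.
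\ENDIF
\ENDFOR
\STATE Output the smallest number in the first cell of $A$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:missing}]
We run Algorithm~\ref{alg:missing}. After an item has been processed, no cell of $A$ contains it. There are at most $r\le(k+1)m$ deletions, and leaving a level takes exactly $m$ of them. So at most $m$ deletions take place at any level, including level $k$. Hence $A$ is never empty, and the output is correct.

We claim that the cost of $A$ is at most $3m$ at the start of every level. Initially it is $0$. Deleting an end cell does not increase the cost. Deleting an inner cell merges two gaps $g,g'\ge1$, and $g+g'\le2gg'$, so the cost grows by at most $1$. After $m$ deletions it is therefore at most $4m$. Splitting the cells turns each of the $m-1$ gaps $g$ into $4g-3$, and creates new gaps equal to $1$. The cost is then at most $6m$. The costs of the two halves add up to no more than this, which proves the claim.

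To store $A$, we record its level, its length, its first cell and its gaps. A gap $g$ can be written in a prefix-free code with at most $2\log g+1$ bits~\cite{Eli75}. The list always has at most $4m$ cells and cost at most $6m$, so it takes $O(m+\log q)$ bits. Each update can be carried out by scanning and rewriting this representation, within the same space bound. Finally, $k+1\ge\frac13\log(q/r)$, so $m\le3r/\log(q/r)+1$.
\end{proof}

\subsection{Coloring with less than one bit per edge}

For the lists we use graphs of low-degree polynomials, as in Linial's distributed coloring algorithm~\cite{Lin92}. Let $q$ be the largest power of $2$ with $q^2\le C$, and let $\ell=\lceil\log n/\log q\rceil$. Identify the field $\mathbb F_q$ with $\{0,\ldots,q-1\}$. For a vertex $v$, let $f_v$ be the polynomial over $\mathbb F_q$ whose coefficients are the $\ell$ digits of $v-1$ in base $q$. These polynomials are distinct and have degree less than $\ell$, so any two of them agree on at most $\ell-1$ points. Put $r=\Delta(\ell-1)$.

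\begin{algorithm}
\caption{Deterministic one-pass coloring}\label{alg:color}
\begin{algorithmic}[1]
\STATE For each vertex $v$, start a copy $\mathcal M_v$ of Algorithm~\ref{alg:missing} with parameters $q$ and $r$.
\FOR{each edge $uv$ of the stream}
\STATE Feed every $x\in\mathbb F_q$ with $f_u(x)=f_v(x)$ to both $\mathcal M_u$ and $\mathcal M_v$.
\ENDFOR
\STATE Give each vertex $v$ the color $(x_v,f_v(x_v))$, where $x_v$ is the output of $\mathcal M_v$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We have $q>\sqrt C/2$, and
\[
r\le\frac{\Delta\log n}{\log q}\le\Delta\log n\le C^{1/(2+\epsilon)} .
\]
So $q/r\ge\frac12C^{\epsilon/(4+2\epsilon)}$. Since $C\ge\log^2n$, for large $n$ this gives $q\ge2r$ and $\log(q/r)=\Omega(\log C)$. Each copy $\mathcal M_v$ receives at most $r$ items, so Lemma~\ref{lem:missing} applies to it.

Algorithm~\ref{alg:color} uses at most $q^2\le C$ colors. Suppose the endpoints of an edge $uv$ receive the same color. Then $x_u=x_v$ and $f_u(x_u)=f_v(x_u)$. So $x_u$ was fed to $\mathcal M_u$ when $uv$ arrived, contrary to Lemma~\ref{lem:missing}. Thus the coloring is proper.

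The polynomials need not be stored, as they can be read off from the names of the vertices. The space used is therefore
\[
n\cdot O\left(\frac r{\log(q/r)}+\log q\right)=O\left(\frac{n\Delta\log n}{\log^2C}+n\log C\right).
\]
Each edge requires $2q$ polynomial evaluations and fewer than $2\ell$ list updates, so the running time is polynomial.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
Theorem~\ref{thm:lower} gives $S(n,\Delta,C)>n\Delta/(12\log n)-n$. This is $\Omega(n\Delta/\log n)$, because $\Delta\ge\log^2n$.

For the upper bound, we have $\Delta\le C^{1/(2+\epsilon)}$ and $\log n=C^{o(1)}$. So $C\ge(\Delta\log n)^{2+\epsilon/2}$ for large $n$, and Theorem~\ref{thm:upper} applies. Since $\epsilon\log n\le\log C\le\log n$, it gives $O(n\Delta/\log n+n\log n)=O(n\Delta/\log n)$ bits.
\end{proof}

\subsection{Cliques and independent sets}

The upper bound in Theorem~\ref{thm:clique} is the folklore algorithm (see~\cite{Did26}), spread over $p$ passes.

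\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:clique}]
Split $[n]$ into $\lfloor\beta\rfloor$ parts of $O(n/\beta)$ vertices each. One of the parts contains at least a $1/\beta$ fraction of a largest clique. In each pass, store the adjacency matrices of up to $\lceil\beta/p\rceil$ parts that have not yet been examined. Find a largest clique in each by exhaustive search, and remember the best one so far. For $p\le\beta$ this takes $O((\beta/p)\cdot n^2/\beta^2)=O(n^2/(p\beta))$ bits. Independent sets are handled in the same way.
\end{proof}

\section{Conclusion}

Our bounds for coloring agree up to a constant factor when the palette has polynomial size. For smaller palettes they do not. When $(\Delta\log n)^{2+\epsilon}\le C\le n^{o(1)}$, their main terms differ by a factor of $\log n/\log C$. This factor is the number of colors that two lists can share in Algorithm~\ref{alg:color}. We expect the upper bound to be the right one, but we have not proved this. Our algorithm also needs more than $\Delta^2$ colors, and we do not know whether $o(1)$ bits per edge can suffice for $\Delta^{2-\epsilon}$ colors.

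For cliques and independent sets, the trade-off between passes, space and approximation is determined up to a factor of $O(\log^4n)$. Two of these logarithms come from the number of players, and two from the size of the cliques that a random input may contain. It would be interesting to know whether they can be removed.

\end{document}
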